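\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Bergman}{\mathcal{B}}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[1]{\left\langle{#1}\right\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Bergman stability without a K\"ahler metric]{Bergman stability of towers of coverings of compact non-K\"ahler manifolds}
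\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Bergman kernels converge along every tower of Galois coverings of a compact complex manifold which has a polarized fibration over a compact K\"ahler manifold. As consequences, they converge for all compact complex surfaces and all $n$-folds of algebraic dimension at least $n-1$. For towers whose limit is the universal covering, we prove convergence for every compact complex threefold. The case of arbitrary compact complex manifolds is shown to be equivalent to an approximation problem for line bundles on Riemann surfaces. We also answer a question of Yoo and Yum on very ampleness.
\end{abstract}

\maketitle

\section{\bf Introduction}

Consider a compact complex manifold $X$ of dimension $n$ and a tower $\{X_j\}$ of finite Galois coverings of $X$ whose limit is an infinite Galois covering $\wt X$. Following Chen and Fu \cite{CF}, we call the tower \emph{Bergman stable} when the Bergman kernels of the $X_j$, lifted to $\wt X$, tend to the Bergman kernel of $\wt X$ uniformly on compact sets. The subject goes back to Kazhdan \cite{Ka}, to whom Yau \cite{Yau} attributed a convergence statement of this kind for arbitrary complex manifolds (see the discussion in \cite{CF}).

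For compact Riemann surfaces of genus at least two, stability was proved by Rhodes \cite{Rh} when $\wt X$ is the universal covering, and by Baik, Shokrieh and Wu \cite{BSW} in general. Donnelly \cite{Do} obtained it in all dimensions under a uniform spectral gap. Yoo and Yum \cite{YY} proved it for every tower over a compact \emph{K\"ahler} manifold; for universal coverings see also \cite[\S 4]{CF}. These last proofs apply the Hodge decomposition of the coverings to L\"uck's approximation theorem \cite{Lu}, so the K\"ahler metric is essential to them. Our aim is to do without it.

By a \emph{fibration} we mean a surjective holomorphic map $f:X\to B$ with connected fibres between compact complex manifolds. We call $f$ \emph{polarized} if
\begin{itemize}
\item[(P1)] over a dense Zariski open set $B^\circ\subset B$, the map $f$ is a submersion with K\"ahler fibres, and
\item[(P2)] for some non-empty open set $U\subset B^\circ$ (in the usual topology), a class in $H^2(f^{-1}(U),\RR)$ restricts to a K\"ahler class on each fibre over $U$.
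\end{itemize}
Nothing is assumed about the singular fibres or the monodromy.

\begin{mainthm}\label{thm A}
Suppose that $X$ is bimeromorphic to the total space of a polarized fibration over a compact K\"ahler manifold. Then every tower of Galois coverings of $X$ is Bergman stable.
\end{mainthm}

The theorem of Yoo and Yum is the case where $B$ is a point. Write $a(X)$ for the algebraic dimension and $\kappa(X)$ for the Kodaira dimension.

\begin{maincor}\label{cor B}
Every tower of Galois coverings of $X$ is Bergman stable in each of the following cases:
\begin{enumerate}
\item $X$ is a holomorphic fibre bundle whose base and fibre are compact K\"ahler;
\item $X$ has a fibration over a compact K\"ahler manifold whose fibres over a dense Zariski open set are projective;
\item $a(X)\ge n-1$ or $\kappa(X)\le 0$;
\item $X$ is any compact complex surface.
\end{enumerate}
\end{maincor}

Twistor families of K3 surfaces or tori are not polarized. A different argument reaches them in the classical setting of the universal covering.

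\begin{mainthm}\label{thm C}
If $\kappa(X)=1$ and $H_1(\wt X,\QQ)=0$, then the tower is Bergman stable. Consequently, on every compact complex manifold of dimension at most three, every tower of Galois coverings converging to the universal covering is Bergman stable.
\end{mainthm}

One would like to have stability for all towers over all compact complex manifolds. We can neither prove nor disprove this. We do show that the first case left open above, that of threefolds with an arbitrary top manifold, contains the whole problem, and that the problem is one-dimensional.

\begin{mainthm}\label{thm D}
The following statements are equivalent.
\begin{enumerate}
\item Every tower of Galois coverings of every compact complex manifold is Bergman stable.
\item The same holds for threefolds which are smooth families of complex $2$-tori over a compact Riemann surface.
\item For every compact Riemann surface $C$, every holomorphic line bundle $L$ on $C$, and every tower of Galois coverings $\{C_j\}$ with limit $\wt C$,
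$$
\frac{h^0(C_j,L)}{\deg(C_j\to C)}\longrightarrow h^0_{(2)}(\wt C,L).
$$
\end{enumerate}
\end{mainthm}

Yoo and Yum asked whether very ampleness of $K_{\wt X}$, with respect to its $L^2$-sections, is inherited by $K_{X_j}$ for large $j$. They proved that the canonical maps of the $X_j$ are eventually immersions. Positive answers were known for certain locally symmetric or negatively curved manifolds \cite{Ye} and certain K\"ahler hyperbolic manifolds \cite{Wa}. In fact stability alone suffices.

\begin{mainthm}\label{thm E}
Let $\{X_j\}$ be a Bergman stable tower over a compact complex manifold, for instance any tower over a compact K\"ahler manifold. If the $L^2$-holomorphic $n$-forms define an injective immersion of $\wt X$ into projective space, then $K_{X_j}$ is very ample for all large $j$.
\end{mainthm}

Our starting point is Gromov's use of Poincar\'e series \cite{Gr}, as developed by Koll\'ar \cite[Chapter 13]{Ko}. It needs no K\"ahler metric, and it shows that a tower with non-trivial limit kernel essentially comes from the base of the Iitaka fibration. Theorem \ref{thm A} thereby becomes an approximation theorem with coefficients in a degenerating real variation of Hodge structure. We prove this by combining the harmonic theory of Deligne and Zucker \cite{Zu} with Jaikin-Zapirain's extension \cite{JZ} of L\"uck's theorem to complex coefficients. For related work on variations of Hodge structure on infinite coverings, see \cite{Ey,Je}.

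Section \ref{sec 2} fixes notation and recalls the approximation results that we quote. Section \ref{sec 3} descends the tower along a fibration. Theorem \ref{thm A} and Corollary \ref{cor B} are proved in Section \ref{sec 4}, Theorems \ref{thm C} and \ref{thm D} in Section \ref{sec 5}, and Theorem \ref{thm E} in Section \ref{sec 6}.

\section{Preliminaries}\label{sec 2}

\subsection{Towers and Kazhdan's equality}

Complex manifolds are assumed connected, and coverings unramified.

\begin{defn}
A \emph{tower} over $X$ consists of a Galois covering $\wt X\to X$ with infinite group $\G$ and normal subgroups $N_1\supset N_2\supset\cdots$ of finite index in $\G$ with trivial intersection. We put $X_j=\wt X/N_j$ and $\G_j=\G/N_j$.
\end{defn}

Bundles and metrics on $X$ are lifted to the coverings without change of notation. For a holomorphic line bundle $L$ on the compact manifold $X$, let $H^0_{(2)}(\wt X,L)$ be the Hilbert space of $L^2$-holomorphic sections. Its von Neumann dimension is
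$$
h^0_{(2)}(\wt X,L)=\int_X\sum_\alpha|s_\alpha|^2\,dV,
$$
where $\{s_\alpha\}$ is an orthonormal basis. This dimension does not decrease under bounded injective $\G$-maps. For $L=K_X$ we use the norm $\norm{s}^2=i^{n^2}\int s\wedge\bar s$, and we denote the reproducing kernels by $\Bergman_{\wt X}$ and $\Bergman_{X_j}$.

\begin{prop}[{\cite[Propositions 2.3 and 4.1]{CF}, \cite[Proposition 5.3]{YY}}]\label{prop: criterion}
For a tower over any compact complex manifold,
$$
\limsup_{j\to\infty}\frac{h^0(X_j,K_X)}{|\G_j|}\le h^0_{(2)}(\wt X,K_X).
$$
The tower is Bergman stable if and only if the sequence on the left converges to the right-hand side. In that case the lifted kernels converge locally in $C^\infty$ on $\wt X\times\wt X$.
\end{prop}

In particular, the tower is stable if $H^0_{(2)}(\wt X,K_X)=0$. A modification $X'\to X$ of compact manifolds changes neither the fundamental group nor the $L^2$-holomorphic $n$-forms on the coverings. So we may replace $X$ by any bimeromorphic model. We may also replace $X$ by $X_{j_0}$ and $\G$ by $N_{j_0}$.

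\begin{rmk}\label{rmk: bounded}
We shall use several maps between spaces of holomorphic sections: restriction to a hypersurface, division by its equation, and identifications given by direct images. Each is defined locally over a compact base and is continuous for locally uniform convergence; for inverses of continuous bijections this is the open mapping theorem. By the mean value inequality each satisfies local $L^2$-estimates. Summing these over $\G$ shows that the induced map on $L^2$-sections is bounded.
\end{rmk}

\subsection{Strong convergence}

Let $\{M_j\}$ be a tower over a Riemannian manifold $M$, not necessarily compact, and fix a Hermitian vector bundle on $M$. For a smooth compactly supported section $\varphi$ on $\wt M$, let $\Theta_j\varphi$ be the section on $M_j$ obtained by summing over $N_j$. A compact subset of $\wt M$ injects into $M_j$ for large $j$. Hence $\inner{\Theta_j\varphi,\Theta_j\psi}=\inner{\varphi,\psi}$ for large $j$.

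\begin{defn}
A sequence $u_j\in L^2(M_j)$ \emph{converges strongly} to $u\in L^2(\wt M)$ if for every $\varepsilon>0$ there is $\varphi\in C_c^\infty(\wt M)$ such that $\norm{u-\varphi}<\varepsilon$ and $\limsup_j\norm{u_j-\Theta_j\varphi}<\varepsilon$.
\end{defn}

Inner products of strongly convergent sequences converge, and the lifts of the $u_j$ tend to $u$ in $L^2_{\rm loc}$. Bounded smooth bundle endomorphisms on $M$ preserve strong convergence. Given linear subspaces $E_j\subset L^2(M_j)$, a diagonal argument shows that $u$ is a strong limit of elements $u_j\in E_j$ if and only if for every $\varepsilon>0$ there is $\varphi$ with
\begin{equation}\label{eq: strong}
\norm{u-\varphi}<\varepsilon,\qquad \limsup_{j\to\infty}\ {\rm dist}(\Theta_j\varphi,E_j)<\varepsilon.
\end{equation}
So these limits form a closed subspace. We use the same terminology for vectors in $\ell^2(\G_j)^a$ and $\ell^2(\G)^a$, with finitely supported $\varphi$.

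\subsection{The approximation theorem}

A matrix over the group ring $\CC[\G]$ defines operators $A:\ell^2(\G)^a\to\ell^2(\G)^b$ and $A_j:\ell^2(\G_j)^a\to\ell^2(\G_j)^b$. The following theorem is due to L\"uck \cite{Lu} for rational coefficients.

\begin{thm}[Jaikin-Zapirain \cite{JZ}]\label{thm: JZ}
We have $\dim_\CC\ker A_j/|\G_j|\to\dim_\G\ker A$.
\end{thm}

\begin{lem}\label{lem: kernel}
Every $z\in\ker A$ is a strong limit of vectors $z_j\in\ker A_j$.
\end{lem}

\begin{proof}
Put $T=A^*A$ and $T_j=A_j^*A_j$, and let $p,p_j$ be the projections onto their kernels. All their spectra lie in one interval $[0,R]$. Let $q(t)=(1-t/R)^m$. Then $\varepsilon_m:={\rm Tr}_\G(q(T)-p)$ tends to $0$ as $m\to\infty$. For fixed $m$ and large $j$ we have ${\rm Tr}\,q(T_j)/|\G_j|={\rm Tr}_\G\, q(T)$. So Theorem \ref{thm: JZ} gives
$$
{\rm Tr}(q(T_j)-p_j)/|\G_j|\longrightarrow\varepsilon_m.
$$
The operator $q(T_j)-p_j$ is a positive contraction commuting with $\G_j$. Hence $\norm{(q(T_j)-p_j)e}^2\le{\rm Tr}(q(T_j)-p_j)/|\G_j|$ for every standard basis vector $e$.

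Choose a finitely supported $z'$ with $\norm{z-z'}<\varepsilon$, and put $\varphi=q(T)z'$. Then $\varphi$ is finitely supported, and $\norm{z-\varphi}<\varepsilon$ because $q(T)z=z$. Since $\Theta_j\varphi=q(T_j)\Theta_jz'$,
$$
\limsup_{j\to\infty}\norm{\Theta_j\varphi-p_j\Theta_jz'}\le\sqrt{\varepsilon_m}\,\norm{z'}_{\ell^1}.
$$
For large $m$ this gives \eqref{eq: strong}.
\end{proof}

\section{Towers of coverings and the Iitaka fibration}\label{sec 3}

In this section $X$ is an arbitrary compact complex manifold with a tower. Both steps below follow ideas from \cite{Gr,Ko}. We give the proofs to make clear that $X$ need not be K\"ahler.

\subsection{Poincar\'e series}

Say that a fibration $g:X\to Y$ \emph{dominates the Iitaka fibration} if every quotient of two pluricanonical forms of the same degree is the pull-back of a meromorphic function on $Y$.

\begin{lem}\label{lem: Gromov}
\begin{enumerate}
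\item If $H^0_{(2)}(\wt X,L)\ne0$, then $H^0(X,L^m)\neq0$ for some $m\ge2$.
\item Suppose that $H^0_{(2)}(\wt X,K_X)\ne0$ and that $g:X\to Y$ dominates the Iitaka fibration. Then the fundamental group of a smooth fibre of $g$ has finite image in $\G$.
\end{enumerate}
In particular, $H^0_{(2)}(\wt X,K_X)\ne0$ implies $\kappa(X)\ge1$.
\end{lem}

\begin{proof}
For a square-summable family $(a_\gamma)$ of complex numbers, the sums $\sum a_\gamma^m$ with $m\ge2$ determine the set of non-zero values $a_\gamma$. Indeed, they are the Taylor coefficients of the meromorphic function $\sum a_\gamma^2t^2/(1-a_\gamma t)$, whose poles are exactly the numbers $1/a_\gamma$.

Let $s\ne0$ be an $L^2$-holomorphic section of $L$. By the mean value inequality, $\sum_{\gamma\in\G}|\gamma^*s|^2$ converges locally uniformly. Hence $P_m=\sum_\gamma(\gamma^*s)^m$ belongs to $H^0(X,L^m)$ for $m\ge2$. By the first paragraph some $P_m$ is non-zero, which proves (1).

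Now let $L=K_X$ and fix such an $m$. The countably many functions $P_{ml}/P_m^l$ come from $Y$. So there is a smooth fibre $F$ on which $P_m\not\equiv0$ and all these functions are constant. Let $\wt F^*\subset\wt X$ be the preimage of $F\setminus\{P_m=0\}$, and consider the holomorphic function $a=s^m/P_m$ on $\wt F^*$. For each $l\geq 1$, the sum
$$
\sum_{\gamma\in\G}a(\gamma x)^l=P_{ml}/P_m^l
$$
is independent of $x\in\wt F^*$. Therefore $a$ takes only countably many values, and so it is locally constant. Taking $l=1$, we see that $a$ is a non-zero constant on some component. Since $\sum_\gamma|a(\gamma x)|<\infty$, this component has finite stabilizer. The stabilizer is conjugate to the image of $\pi_1(F)$. As $g$ is a differentiable fibre bundle over its regular values, (2) follows.

Finally, (1) gives $\kappa(X)\ge0$. If $\kappa(X)=0$, then (2) applies with $Y$ a point and shows that $\G$ is finite, a contradiction.
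\end{proof}

\subsection{Descent of the tower}

We use Hironaka's resolution by projective modifications freely. Recall that a compact manifold with a projective morphism to a compact K\"ahler manifold is K\"ahler.

\begin{lem}\label{lem: descent}
Let $g:X\to Y$ be a fibration which is a submersion over a dense Zariski open set $Y^\circ$. Suppose that the fundamental group of a smooth fibre has finite image in $\G$. Then there are an index $j_0$, a modification $X'\to X_{j_0}$, a fibration $g':X'\to Y'$ and a projective morphism $Y'\to Y$ with the following properties.
\begin{enumerate}
\item The preimage $Y'^\circ$ of $Y^\circ$ is a finite covering of $Y^\circ$, and $Y'\setminus Y'^\circ$ is a divisor with simple normal crossings.
\item Over $Y^\circ$, the sequence $X'\to Y'\to Y$ is the Stein factorization of $X_{j_0}\to Y$.
\item The homomorphism $\pi_1(X')\to N_{j_0}$ factors through $\pi_1(Y')$. Thus the tower over $X'$ is the pull-back of a tower over $Y'$.
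\end{enumerate}
\end{lem}

\begin{proof}
After modifications which change nothing over $Y^\circ$, we may assume that $D=Y\setminus Y^\circ$ is a divisor with simple normal crossings. Put $X^\circ=g^{-1}(Y^\circ)$. The map $\pi_1(X^\circ)\to\G$ is onto. So the image $\Gamma$ of the fundamental group of a fibre is a finite normal subgroup of $\G$, and we get a homomorphism $\pi_1(Y^\circ)\to\G/\Gamma$.

Each component $D_i$ of $D$ is dominated by a component of $g^{-1}(D_i)$. The boundary of a small disc transverse to the latter at a general point is null-homotopic in $X$, and it maps to a positive power of a meridian of $D_i$. Hence all meridians have finite order in $\G/\Gamma$.

Cover $Y$ by finitely many polydiscs $U$ in which $D$ is a union of coordinate hyperplanes. Each group $\pi_1(U\setminus D)$ is abelian and generated by meridians, so its image in $\G/\Gamma$ is finite. Let $A_U\supset\Gamma$ be the preimage of this image in $\G$. It is a finite group, defined up to conjugacy. Choose $j_0$ so that the normal subgroup $N_{j_0}$ meets every $A_U$ trivially.

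Let $X_{j_0}\to Z\to Y$ be the Stein factorization. The preimage $Z^\circ$ of $Y^\circ$ is a finite covering of $Y^\circ$. Since $N_{j_0}\cap\Gamma=1$, the homomorphism from the fundamental group of $X_{j_0}|_{Y^\circ}$ to $N_{j_0}$ factors through a homomorphism $\rho:\pi_1(Z^\circ)\to N_{j_0}$. Take a resolution $Y'\to Z$ which is an isomorphism over $Z^\circ$ and satisfies (1). A small meridian of a boundary component of $Y'$ projects into some $U\setminus D$. Its image under $\rho$ lies in $N_{j_0}$ and in a conjugate of $A_U$, so it is trivial. Thus $\rho$ factors through $\pi_1(Y')$. It remains to take for $X'$ a resolution of the graph of $X_{j_0}\dashrightarrow Y'$ which changes nothing over $Y^\circ$.
\end{proof}

\section{Towers of coverings of polarized fibrations}\label{sec 4}

The main step towards Theorem \ref{thm A} is the following special case.

\begin{thm}\label{thm: VHS}
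Let $g:X\to Y$ be a fibration over a compact K\"ahler manifold. Suppose that $g$ satisfies {\rm(P1)} and {\rm(P2)} over $Y^\circ=Y\setminus D$, where $D$ is a divisor with simple normal crossings. Then the pull-back to $X$ of any tower over $Y$ is Bergman stable.
\end{thm}

We keep these hypotheses until the end of \S\ref{subsec: harmonic}, and we put $k=\dim Y$ and $e=n-k$. The plan is to approximate an $L^2$-holomorphic $n$-form first by closed forms and then by harmonic forms, working on the coverings of $Y^\circ$.

\subsection{A polarized variation of Hodge structure}

By (P1), the local systems $R^mg_*\RR$ on $Y^\circ$ underlie variations of Hodge structure, a priori without polarization. Let $\mathbb A\subset R^2g_*\RR$ be the sheaf of flat sections which are everywhere of type $(1,1)$. The image of a flat section in $R^2g_*\mathcal O_X$ is holomorphic, so $\mathbb A$ is a local system by the identity theorem. Define
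$$
\VV=\ker\big(R^eg_*\RR\longrightarrow{\rm Hom}(\mathbb A,R^{e+2}g_*\RR)\big),
$$
where the map is the cup product. This map is flat and of type $(1,1)$. Hence $\VV$ is a real subvariation, and $\VV^{e,0}$ is the whole bundle $g_*K_{X/Y}|_{Y^\circ}$.

Consider the flat Hermitian form $Q(a,b)=i^{e^2}\int a\wedge\bar b$ on $\VV_\CC$, where the integral is over the fibre. By (P2), the stalk of $\mathbb A$ at some point contains a K\"ahler class. At that point $\VV$ consists of primitive classes, so $(-1)^qQ$ is positive definite on $\VV^{e-q,q}$. Being flat, $Q$ is then non-degenerate on $\VV_\CC$ everywhere. The Hodge components are $Q$-orthogonal, so $Q$ is everywhere non-degenerate on each of them, with constant signature. Thus $Q$ polarizes $\VV$ on all of $Y^\circ$. We give $\VV_\CC$ the Hodge metric.

We use coordinate polydiscs $U$ with $D\cap U=\{z_1\cdots z_r=0\}$. Period maps decrease distances \cite[\S3]{Sc}. Hence there is a constant $C$ such that
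\begin{equation}\label{eq: transport}
\text{parallel transport along a path of length $\ell$ has norm at most }\exp(C\ell),
\end{equation}
where length refers to the product of the Poincar\'e metrics on $U\setminus D$. Fix a complete K\"ahler metric on $Y^\circ$ which is quasi-isometric to this product near each point of $D$. One may take $\lambda\omega_Y-i\sum\partial\bar\partial\log(-\log|\sigma_\nu|^2)$, where $\omega_Y$ is a K\"ahler form, the $\sigma_\nu$ are sections of small norm defining the components of $D$, and $\lambda\gg0$.

Holomorphic $n$-forms of finite norm extend across divisors. So Fubini's theorem identifies $H^0_{(2)}(\wt X,K_X)$ isometrically with the space of $L^2$-holomorphic $(k,0)$-forms on $\wt Y^\circ$ with values in $\VV^{e,0}$. The same holds for $X_j$ and $Y_j^\circ$. These forms are closed for the flat connection, which we denote by $d$.

Let $\WW$ be the tensor product of $\VV_\CC$ with the unitary flat bundle with fibre $\ell^2(\G)$ defined by $\wt Y$. We regard $\VV_\CC$-valued $L^2$-forms on $\wt Y^\circ$ as $\WW$-valued forms on $Y^\circ$. Define $\WW_j$ in the same way from $\ell^2(\G_j)$.

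\subsection{Approximation by closed forms}

Fix $s\in H^0_{(2)}(\wt X,K_X)$.

\begin{lem}\label{lem: compact}
We can write $s=c+d\beta$, where $c$ and $\beta$ are smooth $\WW$-valued forms on $Y^\circ$, the form $c$ is closed with compact support in $Y^\circ$, and $\beta$ and $d\beta$ are square integrable.
\end{lem}

\begin{proof}
Near a point of $D$ use the coframe consisting of $dz_\nu/z_\nu$ for $\nu\le r$, $dz_\nu$ for $\nu>r$, and their conjugates. Define a complex of sheaves $\mathcal A^\bullet$ on $Y$ as follows. Its sections are smooth $\WW$-valued forms off $D$. Near each point of $D$, their coefficients and all iterated covariant derivatives of these along the dual frame must be $O(|z_1\cdots z_r|^\delta)$ for some $\delta>0$. This condition does not depend on the coordinates. The coframe has logarithmic growth in the Poincar\'e metric, so global sections of $\mathcal A^\bullet$ are square integrable.

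We claim that $s\in\mathcal A^k(Y)$. The sum $\sum_\gamma|\gamma^*s|^2$ is bounded on $X$, and small negative powers of a non-zero holomorphic function are locally integrable. Hence, for $U'\Subset U$ and some $\delta>0$,
$$
\int_{g^{-1}(U')}|g^*(z_1\cdots z_r)|^{-2\delta}\sum_\gamma|\gamma^*s|^2\,dV<\infty.
$$
Let $\sigma$ be the coefficient of $s$ in our coframe. It is a holomorphic section of $\WW$. The last inequality says that $|\sigma|^2|z_1\cdots z_r|^{-2\delta}$ is integrable for the Euclidean measure in the coordinates $\log z_1,\dots,\log z_r,z_{r+1},\dots,z_k$. On polydiscs of a small fixed radius in these coordinates, the weight is comparable to a constant. By \eqref{eq: transport}, the Hodge metric is comparable to a flat metric there. Both comparisons are uniform, so Cauchy's estimates prove the claim.

Next, $\mathcal A^\bullet$ is exact at every point of $D$. Let $\phi_t(z)=(\exp(-t)z_1,z_2,\dots,z_k)$, with generator $\xi$, and define $\phi_t^*$ on $\WW$-valued forms by parallel transport. This flow preserves the coframe. For $|z_1|\le1/2$, its trajectory up to time $t\geq 0$ has length $O(\log(1+t))$. Let $u$ be a germ of $\mathcal A^\bullet$. By \eqref{eq: transport}, the coefficients of $\phi_t^*u$ and their derivatives are
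$$
O\big((1+t)^{C'}\exp(-\delta t)\,|z_1\cdots z_r|^\delta\big).
$$
If $u$ is closed, Cartan's formula gives $u=-d\int_0^\infty\iota_\xi\phi_t^*u\,dt$, and the integral lies in $\mathcal A^\bullet$. In degree zero this says that $u=0$.

Let $\mathcal A_0^\bullet\subset\mathcal A^\bullet$ be the subcomplex of forms vanishing near $D$. The two complexes agree on $Y^\circ$, and both are exact along $D$. Both consist of modules over the smooth functions on $Y$, hence of fine sheaves. So the inclusion induces an isomorphism on the cohomology of global sections. Applying this to the class of $s$ proves the lemma.
\end{proof}

\begin{lem}\label{lem: closed}
The form $s$ is a strong limit of smooth, closed, compactly supported $\VV_\CC$-valued $k$-forms $c_j$ on $Y_j^\circ$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the closed space of all such strong limits. It contains $d\varphi$ for every $\varphi\in C_c^\infty(\wt Y^\circ)$, since $\Theta_jd\varphi=d\Theta_j\varphi$. The manifold $\wt Y^\circ$ is complete. Using cut-off functions with small gradient, we see that $\mathcal E$ contains $d\beta$ whenever $\beta$ is smooth and $\beta,d\beta\in L^2$. So it suffices to show that $\mathcal E$ contains the form $c$ of Lemma \ref{lem: compact}.

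Cover the support of $c$ by finitely many geodesically convex balls $U_\nu\subset Y^\circ$, with union $M$. Denote their non-empty intersections by $U_I$. We recall Weil's proof of the de Rham theorem with compact supports \cite[\S\S4 and 12]{BT}. It uses the double complex
$$
\bigoplus_{|I|=p+1}A_c^q(U_I,\WW)
$$
of compactly supported smooth forms. In the \v Cech direction, this is a resolution of $A_c^q(M,\WW)$, by a partition of unity. In the de Rham direction, its cohomology is concentrated in degree $2k$, where it equals $C_p=\bigoplus_{|I|=p+1}\WW(U_I)$. Here $\WW(U_I)$ is the space of flat sections. The homotopy operators of the Poincar\'e lemma are explicit integrals, so they apply to Hilbert space valued forms.

It follows that $c=Wz+d\beta'$, where $\beta'\in A_c^{k-1}(M,\WW)$, the chain $z\in C_k$ is a \v Cech cycle, and $Wz$ is obtained from $z$ by the usual zigzag. That is, one multiplies the components of $z$ by fixed bump forms, applies the \v Cech boundary and the homotopy operators alternately $k$ times, and adds up the results. Therefore $W$ is given by a finite sum
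\begin{equation}\label{eq: W}
Wz=\sum_\mu\varphi_\mu\otimes T_\mu z.
\end{equation}
Here $\varphi_\mu$ is a fixed scalar $k$-form with compact support in one of the balls, and $T_\mu z$ is a component of $z$ transported to that ball along a fixed path. The same formula, applied to $\WW_j$, sends cycles to closed forms.

Choose a lift of each $U_I$ to $\wt Y$ and a basis of each $\VV_\CC(U_I)$. Then the boundary map on $C_k$ becomes a matrix $A$ over $\CC[\G]$, and the boundary map for $\WW_j$ becomes $A_j$. By Lemma \ref{lem: kernel}, $z$ is a strong limit of cycles $z_j$. By \eqref{eq: W}, the operator $W$ is bounded uniformly in $j$, sends finitely supported chains to compactly supported forms on $\wt Y^\circ$, and commutes with $\Theta_j$. Hence the closed forms $Wz_j$ converge strongly to $Wz$. Thus $c=Wz+d\beta'\in\mathcal E$.
\end{proof}

\subsection{Approximation by holomorphic forms}\label{subsec: harmonic}

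\begin{proof}[Proof of Theorem \ref{thm: VHS}]
For $\VV_\CC$-valued $k$-forms $u,v$, let $Q(u,v)$ be the scalar $2k$-form obtained by combining $Q$ with the product $u\wedge\bar v$. Then
$$
i^{k^2}\int Q(u,v)=\inner{u,Jv},
$$
where $J$ is a unitary bundle endomorphism built from the Hodge star and the signs $(-1)^q$. It is the identity on $(k,0)$-forms with values in $\VV^{e,0}$, so $Js=s$.

Take $c_j$ as in Lemma \ref{lem: closed}. Write $c_j=h_j+b_j$, where $b_j$ is the orthogonal projection of $c_j$ onto the closure of $dC_c^\infty(Y_j^\circ)$. Then $h_j$ is closed and coclosed, hence harmonic. By Stokes' theorem, $Jc_j$ is orthogonal to $dC_c^\infty(Y_j^\circ)$. Therefore
$$
\norm{h_j}\norm{c_j}\ge|\inner{h_j,Jc_j}|=|\inner{c_j,Jc_j}|\longrightarrow\norm{s}^2.
$$
Since $\norm{h_j}^2+\norm{b_j}^2=\norm{c_j}^2\to\norm{s}^2$, we get $\norm{b_j}\to0$. So $h_j\to s$ strongly.

For a polarized variation of Hodge structure on a K\"ahler manifold, the Laplacian preserves the total bidegree, that is, the sum of the bidegree of the form and that of the coefficient (Deligne; see \cite[\S2]{Zu}). Hence the component $s_j$ of $h_j$ of total bidegree $(n,0)$ is an $L^2$-harmonic form. It is closed, because $Y_j^\circ$ is complete. A closed $(k,0)$-form with values in $\VV^{e,0}$ is holomorphic. Thus $s_j\in H^0(X_j,K_X)$, and $s_j\to s$ strongly.

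In particular $\norm{s_j}\to\norm{s}$, and the lifts of the $s_j$ converge to $s$ at each point $x\in\wt X$ lying over $Y^\circ$. Since $s$ was arbitrary, the extremal property of the Bergman kernel gives
$$
\liminf_{j\to\infty}\Bergman_{X_j}(x,x)\ge\Bergman_{\wt X}(x,x).
$$
Integrating over $X$ and using Fatou's lemma, we obtain
$$
\liminf_{j\to\infty}\frac{h^0(X_j,K_X)}{|\G_j|}\ge h^0_{(2)}(\wt X,K_X).
$$
Now apply Proposition \ref{prop: criterion}.
\end{proof}

\subsection{Arbitrary towers}

\begin{proof}[Proof of Theorem \ref{thm A}]
We may assume that there is a polarized fibration $f:X\to B$ with $B$ K\"ahler, and that $H^0_{(2)}(\wt X,K_X)\ne0$. Then $\kappa(X)\ge1$. Choose a pluricanonical map $\Phi:X\dashrightarrow\PP^N$ whose coordinates generate the field of quotients of pluricanonical forms.

Resolve the indeterminacy of $\Phi$, take the Stein factorization of the map $(f,\Phi)$ to $B\times\PP^N$, and resolve its middle term. After a further resolution of indeterminacy, we obtain a projective modification $\pi:\widehat X\to X$ and a fibration $g:\widehat X\to Y$. The manifold $Y$ is projective over $B\times\PP^N$, hence K\"ahler. By construction $g$ dominates the Iitaka fibration, and $f\circ\pi$ factors through $g$.

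We check that $g$ is polarized. Over a dense Zariski open subset $B'\subset B^\circ$, the map $f\circ\pi$ is a submersion. Its fibres there are projective over the fibres of $f$, so they are K\"ahler. Let $\eta$ be the class in (P2), and let $A$ be a $\pi$-ample line bundle. The class $\pi^*\eta+\varepsilon c_1(A)$ has type $(1,1)$ on every fibre over $U\cap B'$. For small $\varepsilon>0$ it is K\"ahler on one of them, and hence on all nearby fibres by the stability theorem of Kodaira and Spencer. The smooth fibres of $g$ over $B'$ are submanifolds of fibres of $f\circ\pi$. So $g$ satisfies (P1) and (P2) over some $Y^\circ$.

By Lemma \ref{lem: Gromov}, we can apply Lemma \ref{lem: descent} to $g$. The resulting manifold $Y'$ is K\"ahler. Over $Y'^\circ$, the fibration $g'$ arises from $g$ by finite coverings, so it still satisfies (P1) and (P2). By Theorem \ref{thm: VHS}, the tower over $X'$ is stable. Hence so is the original tower.
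\end{proof}

\begin{proof}[Proof of Corollary \ref{cor B}]
In case (1), a local trivialization gives (P2).

In case (2), take a ball $U\subset B^\circ$. For each rational class in $H^2(f^{-1}(U))$, the points over which it has type $(1,1)$ form an analytic subset of $U$. Choose $b\in U$ outside all those countably many subsets which are proper. An ample class on $f^{-1}(b)$ then has type $(1,1)$ over all of $U$, so it is K\"ahler on the fibres near $b$. This gives (P2).

If $a(X)\ge n-1$, a holomorphic model of the algebraic reduction has projective base, and its smooth fibres are points or curves. So (2) applies. If $\kappa(X)\le0$, then $H^0_{(2)}(\wt X,K_X)=0$ by Lemma \ref{lem: Gromov}. This proves (3). Finally, (4) follows from (3) because $\kappa(X)\le a(X)$.
\end{proof}

\section{Threefolds and the reduction to Riemann surfaces}\label{sec 5}

Without a polarization, we can still transfer the problem to a line bundle on a projective manifold.

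\begin{prop}\label{prop: line bundle}
Suppose that $H^0_{(2)}(\wt X,K_X)\ne0$. After replacing $X$ by some $X_{j_0}$, there are a projective manifold $Z$ of dimension $\kappa(X)$, a line bundle $L$ on $Z$, and a tower over $Z$ with the same groups $\G$ and $N_j$, such that
$$
h^0(X_j,K_X)=h^0(Z_j,L),\qquad h^0_{(2)}(\wt X,K_X)\le h^0_{(2)}(\wt Z,L).
$$
Moreover, $\pi_1(\wt Z)$ is a quotient of $\pi_1(\wt X)$.
\end{prop}

\begin{proof}
Take a holomorphic model $g:X\to Y$ of the Iitaka fibration. Here $Y$ is projective of dimension $\kappa(X)$, and the very general fibre has Kodaira dimension $0$ \cite[\S\S5--6]{Ue}. By Lemmas \ref{lem: Gromov} and \ref{lem: descent}, we may assume that the tower is pulled back from $Y$. This replaces the smooth fibres by finite coverings, which does not change their Kodaira dimension \cite[\S6]{Ue}. Hence the torsion-free sheaf $\mathcal F=g_*K_X$ has rank at most one. It is non-zero, because it has a non-zero section on $\wt Y$.

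Thus $\mathcal F$ is the product of a line bundle and an ideal sheaf. Choose a projective modification $\mu:Z\to Y$, with $Z$ smooth, such that $L=\mu^*\mathcal F/\text{torsion}$ is a line bundle. Choose a modification $X'\to X$ on which the induced map $g':X'\to Z$ is holomorphic. The natural map $g^*\mathcal F\to K_X$ induces a non-zero map $g'^*L\to K_{X'}$. For each open set $U\subset Y$ we get injections
$$
H^0(g^{-1}U,K_X)\longrightarrow H^0(\mu^{-1}U,L)\longrightarrow H^0(g'^{-1}\mu^{-1}U,K_{X'}).
$$
Their composition is the pull-back of $n$-forms, which is bijective. Hence $g_*K_X=\mu_*L$. Pull the tower back from $Y$ to $Z$. Then the equality of dimensions is immediate, and the inequality follows from Remark \ref{rmk: bounded}. The last assertion holds because $\pi_1(X')\to\pi_1(Z)$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm C}]
We may assume that $H^0_{(2)}(\wt X,K_X)\ne0$. Apply Proposition \ref{prop: line bundle}. Then $Z$ is a compact Riemann surface, and there is a non-zero $s\in H^0_{(2)}(\wt Z,L)$. The open surface $\wt Z$ has free fundamental group and $H_1(\wt Z,\QQ)=0$. So it is the plane or the disc.

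Let $t\in H^0_{(2)}(\wt Z,K_Z\otimes L^{-1})$. The holomorphic $1$-form $st=h(z)\,dz$ is integrable for the flat or the hyperbolic metric, respectively. With $d\lambda$ the Lebesgue measure, this means that
$$
\int_\CC|h|\,d\lambda<\infty\qquad\text{or}\qquad\int_{|z|<1}\frac{|h|}{1-|z|^2}\,d\lambda<\infty.
$$
The mean of $|h|$ over the circle $|z|=r$ is non-decreasing in $r$. So $h=0$ in both cases, and $t=0$. Atiyah's $L^2$-index theorem \cite{At}, Serre duality and the Riemann--Roch theorem now give
$$
h^0_{(2)}(\wt X,K_X)\le h^0_{(2)}(\wt Z,L)=\chi(Z,L)\le\frac{h^0(Z_j,L)}{|\G_j|}=\frac{h^0(X_j,K_X)}{|\G_j|}.
$$
The tower is therefore stable by Proposition \ref{prop: criterion}.

If $n\le3$ and $\kappa(X)\ne1$, then $\kappa(X)\le0$ or $a(X)\ge n-1$. So Corollary \ref{cor B} completes the proof of the second assertion.
\end{proof}

\begin{rmk}
Theorems \ref{thm A} and \ref{thm C} both apply to non-K\"ahler manifolds with $\Bergman_{\wt X}\neq0$. Let $C$ have genus $p\ge2$. For the first, take a non-K\"ahler principal elliptic bundle over $C$, with a tower induced from the universal covering of $C$. For the second, let $X$ be the pull-back of the twistor family of a K3 surface by a map $\psi:C\to\PP^1$ with $0<2\deg\psi<p-1$. Then $\pi_1(X)=\pi_1(C)$, and $K_X$ is the pull-back of $K_C\otimes\psi^*\mathcal O(-2)$. So the universal covering has $h^0_{(2)}(\wt X,K_X)=p-1-2\deg\psi>0$.
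\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm D}]
Clearly (1) implies (2).

\smallskip
(2)$\Rightarrow$(3). Choose a line bundle $M$ on $C$ which is generated by two sections and has large degree. Then $K_C\otimes M^{-2}$ has negative degree, and $E=L\otimes K_C^{-1}\otimes M^2$ is very ample. Let $\pi:C'\to C$ be the double cover branched along a smooth divisor in $|E^2|$, so that $\pi_*\mathcal O_{C'}=\mathcal O_C\oplus E^{-1}$. Put $M'=\pi^*M$. Since $K_{C'}=\pi^*(K_C\otimes E)$,
\begin{equation}\label{eq: double}
\pi_*(K_{C'}\otimes M'^{-2})=L\oplus(K_C\otimes M^{-2}).
\end{equation}

We now use a construction of Blanchard \cite{Bl}; see also \cite{So}. Let $a,b$ be sections of $M'$ without common zeros. For $u,v\in\CC$, the holomorphic section $(ua+vb,\ \bar ub-\bar va)$ of $M'\oplus M'$ has squared length $(|u|^2+|v|^2)(|a|^2+|b|^2)$. Letting $u,v$ run over the Gaussian integers, we therefore get a lattice in every fibre. The quotient $X$ of $M'\oplus M'$ by these lattices is a smooth family of $2$-tori over $C'$, and $K_X$ is the pull-back of $K_{C'}\otimes M'^{-2}$.

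The map $\pi_1(X)\to\pi_1(C)$ is onto, because $\pi$ has degree two and is ramified. So the given tower pulls back to a tower over $X$. The second summand in \eqref{eq: double} has no sections on $C_j$, and no $L^2$-sections on $\wt C$ by Lemma \ref{lem: Gromov}(1). With Remark \ref{rmk: bounded} we get
$$
h^0(X_j,K_X)=h^0(C_j,L),\qquad h^0_{(2)}(\wt X,K_X)=h^0_{(2)}(\wt C,L).
$$
Now (3) follows from (2) and Proposition \ref{prop: criterion}.

\smallskip
(3)$\Rightarrow$(1). By Propositions \ref{prop: criterion} and \ref{prop: line bundle}, it suffices to prove that
$$
\liminf_{j\to\infty}\frac{h^0(Z_j,L)}{|\G_j|}\ge h^0_{(2)}(\wt Z,L)
$$
for every line bundle $L$ and every tower over a projective manifold $Z$. We use induction on $\dim Z$. The case of curves is (3).

If $\dim Z\ge2$, choose a smooth ample divisor $H$ such that $L^{-1}(H)$ is ample. By the Lefschetz theorem, the tower restricts to a tower over $H$. Kodaira vanishing on $Z_j$ gives $H^q(Z_j,L(-H))=0$ for $q=0,1$. Hence $h^0(Z_j,L)=h^0(H_j,L)$. By Lemma \ref{lem: Gromov}(1), $H^0_{(2)}(\wt Z,L(-H))=0$. So restriction to $\wt H$ is bounded and injective on $L^2$-sections of $L$, and $h^0_{(2)}(\wt Z,L)\le h^0_{(2)}(\wt H,L)$. The inequality for $H$ thus implies the one for $Z$.
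\end{proof}

\section{Embedding into a projective space}\label{sec 6}

Let $\iota_j$ be the canonical map of $X_j$. As in \cite{Ye,Wa}, we treat nearby and distant pairs of points separately. No decay estimate is needed for distant pairs, because convergence on the diagonal already prevents the mass of a reproducing kernel from escaping to infinity. Distances refer to a Hermitian metric lifted from $X$.

\begin{proof}[Proof of Theorem \ref{thm E}]
Let $A\subset\wt X$ be compact. The forms $\Bergman_{\wt X}(\cdot,w)$ span a dense subspace of $H^0_{(2)}(\wt X,K_X)$. So they have no common zero, and they separate points and tangent vectors. By compactness, finitely many of them, say those at $w_0,\dots,w_m$, define a map to $\PP^m$ which is an immersion near $A$ and is injective on $A$. These properties persist under $C^1$-small perturbations. By Proposition \ref{prop: criterion}, the lifts of $\Bergman_{X_j}(\cdot,w_\nu)$ therefore have them for large $j$. Hence
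\begin{equation}\label{eq: near}
\text{for large $j$, the lift of $\iota_j$ is defined, immersive and injective on }A.
\end{equation}
Fix a compact set $F\subset\wt X$ which maps onto $X$. Taking $A=F$ and using the action of $\G_j$, we see that $\iota_j$ is an immersion of $X_j$ for large $j$.

For $x\in\wt X$, let $k_x$ be the form $\Bergman_{\wt X}(\cdot,x)$ normalized to have norm one. Define $k_{j,x}$ for $x\in X_j$ in the same way. By compactness of $F$, there is $R>0$ such that, for every $x\in F$, more than $3/4$ of the mass of $|k_x|^2$ lies in the ball $B(x,R)$. Now $\norm{\Bergman_{X_j}(\cdot,x)}^2=\Bergman_{X_j}(x,x)$, the kernels converge locally uniformly, and these balls inject into $X_j$ for large $j$. Using the action of $\G_j$ again, we conclude that for large $j$
$$
\int_{B(x,R)}|k_{j,x}|^2>\frac12\qquad\text{for all }x\in X_j.
$$

Suppose that $\iota_j(x)=\iota_j(y)$. Then $k_{j,x}$ and $k_{j,y}$ are proportional, so the balls $B(x,R)$ and $B(y,R)$ must meet. After a deck transformation, $x$ has a lift in $F$, and $y$ has a lift within distance $2R$ of it. Apply \eqref{eq: near} to the closed $2R$-neighbourhood of $F$. If $j$ is large, independently of $x$ and $y$, it gives $x=y$. Thus $\iota_j$ is an injective immersion of a compact manifold, and so it is an embedding.
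\end{proof}

\end{document}
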